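\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\dist}{\mathrm{dist}}

\title{Tight bounds on collective additive tree spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of spanning trees collectively $c$-spans a graph if every distance of
the graph is reproduced, up to an additive surplus $c$, in one of the trees.
The ``Master'' Theorem of Corneil, Dragan, K\"ohler and Xiang rules out $d$
such trees by composing a gadget to depth at least $d!\,c^{d-1}$. We prove
that depth $(c+1)d+1$ suffices, which is optimal up to a constant factor.
Together with new gadgets and new constructions of trees, this gives the
following worst-case bounds for graphs on $n$ vertices.
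\begin{itemize}
\item[-] For every $2\le\mu\le\log n$, the best surplus achievable with $\mu$
trees in chordal graphs is $\Theta(\log\log n/\log\mu)$. Thus a second tree
lowers the surplus from $\Theta(\log n)$ to $\Theta(\log\log n)$.
\item[-] For every fixed $k\ge1$, chordal graphs need
$\Omega((\log n/\log\log n)^{1/k})$ trees for surplus $2k+1$, while
$O((\log n/\log\log n)^{1/k})$ trees give surplus $2k+2$.
\item[-] For every constant surplus $c\ge2$, outerplanar graphs and weakly
chordal graphs need $\Theta(\log n)$ trees.
\item[-] For surplus $1$, unit interval graphs and strongly chordal graphs
need $\Theta(\log n)$ trees, and chordal graphs need $n^{1/2+o(1)}$ trees.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $T$ be a spanning tree of a graph $G$. The \emph{surplus} of a pair of
vertices in $T$ is
\[
s_T(u,v)=\dist_T(u,v)-\dist_G(u,v).
\]
A set of spanning trees is a \emph{system of collective additive tree
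$c$-spanners} of $G$, or \emph{$c$-spans} $G$, if every pair has surplus at
most $c$ in some tree of the set. Dragan, Yan and Lomonosov~\cite{DYL}
introduced these systems in order to transfer routing and distance labeling
schemes from trees to other graphs. The number of trees governs the size of
the labels, and the surplus governs the length of the routes.

Separator arguments give logarithmic upper bounds for many classes. Chordal
graphs are $2$-spanned by $\log n$ trees~\cite{DYL}, and $O(\log n)$ trees
give surplus $2$ in weakly chordal graphs~\cite{DY}, surplus $0$ in
outerplanar graphs~\cite{DY,GKR}, and surplus $1$ in interval
graphs~\cite{CDKY}. With a single tree, strongly chordal graphs have surplus
$3$~\cite{BCD}, whereas the optimal surplus for chordal graphs is
$\Theta(\log n)$~\cite{KLM,BR}.

The work closest to ours is that of Corneil, Dragan, K\"ohler and
Xiang~\cite{CDKX}. Their ``Master'' Theorem turns a gadget that defeats $d$
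shortest path trees into a graph that defeats $d$ arbitrary spanning trees.
They deduce that the number of trees is unbounded for outerplanar and weakly
chordal graphs at every constant surplus, for strongly chordal graphs at
surplus $2$, and for chordal graphs at surplus $3$. Their graphs have at
least doubly exponential size in $d$, so these lower bounds are far from the
upper bounds. They ask whether the gaps can be narrowed, and what happens for
chordal graphs beyond surplus $3$.

Multiplicative approximation behaves differently. For example, planar metrics
have tree covers of constant size and constant stretch~\cite{CCL,LPTT}.

\subsection{Results of this paper}

In Section~\ref{sec:master} we prove the ``Master'' Theorem with linear
depth, and show that this is best possible. Its main application is the
trade-off between the number of trees and the surplus in chordal graphs. Let
$\sigma(n,\mu)$ be the least $c$ such that every chordal graph with at most
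$n$ vertices is $c$-spanned by $\mu$ trees.

\begin{theorem}\label{thm:tradeoff}
Let $n\ge5$, $2\le\mu\le\log n$ and $x=\log\log n/\log\mu$. Then
$\sigma(n,\mu)=\Theta(x)$. More precisely, with absolute implied constants,
\[
2x-O(\log 2x)\ \le\ \sigma(n,\mu)\ \le\
\Bigl(2+O\Bigl(\frac{\log\log 4\mu}{\log\mu}\Bigr)\Bigr)x+O(1).
\]
\end{theorem}

In particular $\sigma(n,\mu)=(2+o(1))x$ when both $\mu$ and $x$ tend to
infinity. For constant surplus we have a finer statement. Throughout the
paper,
\[
\Lambda=\log n/\log\log n .
\]

\begin{theorem}\label{thm:constant}
Fix $k\ge1$. Some chordal graphs with at most $n$ vertices need
$\Omega(\Lambda^{1/k})$ trees for surplus $2k+1$. Every chordal graph with at
most $n$ vertices is $(2k+2)$-spanned by $O(\Lambda^{1/k})$ trees.
\end{theorem}

The lower bounds in these two theorems are proved in
Section~\ref{sec:lower}, and the upper bounds in Section~\ref{sec:upper}.
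Section~\ref{sec:one} treats surplus $1$. Table~\ref{tbl} compares our
results with the bounds collected in~\cite{CDKX}. Not every row is closed. In
particular, we do not determine the exact exponent of $\log n$ for chordal
graphs at a fixed surplus $c\ge4$.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline\hline
Graph class & Surplus & Known (l.b.\ $\leftrightarrow$ u.b.) & Here\\
\hline\hline
(Unit) interval & $1$ & $\Omega(\log^{1/3}n)\leftrightarrow O(\log n)$
 & $\Theta(\log n)$\\
\hline
Strongly chordal & $1$ & $\Omega(\log^{1/3}n)\leftrightarrow O(n)$
 & $\Theta(\log n)$\\
 & $2$ & unbounded $\leftrightarrow\log n$ & $\Omega(\Lambda^{1/2})$\\
\hline
Chordal & $1$ & $\Omega(\sqrt n)\leftrightarrow O(n)$ & $O(\sqrt n\log n)$\\
 & $2,3$ & unbounded $\leftrightarrow\log n$ & $\Omega(\Lambda)$\\
 & $2k,2k+1$ $(k\ge2)$ & $2\leftrightarrow\log n$
 & $\Omega(\Lambda^{1/k})\leftrightarrow O(\Lambda^{1/(k-1)})$\\
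\hline
Weakly chordal & $c\ge2$ & unbounded $\leftrightarrow O(\log n)$
 & $\Theta(\log n)$\\
\hline
Outerplanar & $c\ge0$ & unbounded $\leftrightarrow O(\log n)$
 & $\Theta(\log n)$\\
\hline\hline
\end{tabular}
\caption{The worst-case number of trees at constant surplus.}\label{tbl}
\end{table}

\subsection{Notation and definitions}

Graphs are finite, simple, unweighted and connected, and $\log$ has base $2$.
In a graph with root $r$, the \emph{level} of $v$ is $\ell(v)=\dist_G(r,v)$,
and $P(v)$ is the set of neighbors of $v$ on level $\ell(v)-1$. A \emph{BFS
tree} is obtained by choosing an arbitrary parent in $P(v)$ for each
$v\ne r$.

A graph is \emph{chordal} if all its induced cycles are triangles.
Equivalently, it can be built by repeatedly adding a vertex whose
neighborhood is a clique. A vertex is \emph{simple} if the closed
neighborhoods of its neighbors are nested. A graph is \emph{strongly chordal}
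if it can be dismantled by repeatedly deleting a simple vertex~\cite{Far}. It
is \emph{weakly chordal} if induced cycles of length at least five occur
neither in it nor in its complement. These classes and the outerplanar graphs
are closed under gluing two graphs at one vertex. A \emph{unit interval
graph} is an intersection graph of intervals of length one.

If a cut vertex $x$ separates $u$ from $v$, then
$s_T(u,v)=s_T(u,x)+s_T(x,v)$ for every spanning tree $T$. We use this without
further mention.

\section{Collective Tree 1-Spanners}\label{sec:one}

We begin with the chain of cliques from~\cite{CDKY,CDKX}. The improvement
comes from applying the pigeonhole principle to one vertex of each clique,
rather than to entire subtrees.

\begin{theorem}
Some unit interval graphs with at most $n$ vertices need $(1-o(1))\log_3n$
trees for surplus $1$.
\end{theorem}

\begin{proof}
Let $N=3^d+1$. Take vertices $x_0,\dots,x_N$ and cliques $Q_1,\dots,Q_N$ of
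size $2d+1$, and join $Q_i$ completely to $x_{i-1}$ and $x_i$. This is a unit
interval graph with $O(d\,3^d)$ vertices. Consider any $d$ spanning trees.

If $a\in Q_i$ has $s_T(x_{i-1},a)+s_T(a,x_i)\le1$, then $a$ lies on the
$T$-path from $x_{i-1}$ to $x_i$, and this path has length at most $3$. Each
tree has at most two such vertices in $Q_i$. Hence some $a_i\in Q_i$
satisfies $s_T(x_{i-1},a_i)+s_T(a_i,x_i)\ge2$ in all $d$ trees.

Two indices $i<j$ have the same vector $(\min\{2,s_T(x_{i-1},a_i)\})_T$. For
these indices and every tree,
$s_T(a_i,a_j)\ge s_T(a_i,x_i)+s_T(x_{j-1},a_j)\ge2$.
\end{proof}

This bound is tight even in the larger class of strongly chordal graphs.

\begin{theorem}
Every strongly chordal graph $G$ with $n\ge2$ vertices is $1$-spanned by at
most $\log n$ trees.
\end{theorem}

\begin{proof}
Strongly chordal graphs are dually chordal, so $G$ has a spanning tree $S$ in
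which every maximal clique of $G$ induces a subtree~\cite{BDCV}. Thus the
$S$-path between two adjacent vertices is a clique of $G$. This has two
consequences.

First, every subtree $S'$ of $S$ induces an isometric subgraph of $G$.
Indeed, mapping each vertex to the vertex of $S'$ nearest to it in $S$ sends
adjacent vertices to equal or adjacent vertices.

Second, if $z$ lies on the $S$-path from $u$ to $v$, then
$\dist_G(u,z)+\dist_G(z,v)\le\dist_G(u,v)+1$. Indeed, a shortest $u,v$-path
that avoids $z$ has an edge between two components of $S-z$, and $z$ is
adjacent to both ends of this edge.

Decompose $S$ recursively at centroids. Pieces with at least two vertices
occur at no more than $\log n$ depths. In the subgraph induced by each piece,
take a BFS tree rooted at its centroid. The trees of one depth are disjoint,
and we extend their union to a spanning tree of $G$. Any two vertices lie in
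a piece whose centroid is on their $S$-path. They have surplus at most $1$ in
the corresponding tree.
\end{proof}

For chordal graphs we match the $\Omega(\sqrt n)$ bound of~\cite{DYL} up to a
logarithm. We combine the separator recursion of~\cite{DYL} with random
orders, as in min-wise hashing~\cite{Bro}.

\begin{theorem}
Every chordal graph $G$ on $n$ vertices is $1$-spanned by $O(\sqrt n\log n)$
trees.
\end{theorem}

\begin{proof}
There is a clique $K$ such that each component of $G-K$ has at most $n/2$
vertices~\cite{GRE}. It suffices to serve the pairs that have a shortest path
meeting $K$ with $O(\sqrt n\log n)$ trees. Any other pair has the same
distance in a component of $G-K$. The components can be treated recursively
and in parallel, and the resulting sum is geometric.

Let $h_u=\dist_G(u,K)$, and let $A_u$ be the set of vertices of $K$ at
distance $h_u$ from $u$. Order $K$ uniformly at random. Let $z$ be the first
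vertex of $K$ and $a_u$ the first vertex of $A_u$. Form $T$ from the star on
$K$ with center $z$ by attaching each $u\notin K$ to the next vertex $u'$ on
a shortest path to $a_u$. Since $a_u\in A_{u'}\subseteq A_u$, we have
$a_{u'}=a_u$. So $\dist_T(u,a_u)=h_u$, and
$\dist_T(u,v)\le h_u+h_v+2$ for all $u,v$.

Suppose that a shortest $u,v$-path meets $K$. If its length exceeds
$h_u+h_v$, then $s_T(u,v)\le1$. Otherwise its length is $h_u+h_v$ and
$A_u\cap A_v\ne\emptyset$. In this case $s_T(u,v)\le1$ whenever $a_u=a_v$ or
$z\in A_u\cup A_v$. With $a=|A_u\cup A_v|$, these events have probabilities
at least $1/a$ and $a/n$, one of which is at least $n^{-1/2}$. By the union
bound, $\lceil2\sqrt n\ln n\rceil$ independent orders serve all the pairs
with positive probability.
\end{proof}

\section{The ``Master'' Theorem with Linear Depth}\label{sec:master}

We use the framework of~\cite{CDKX}. A \emph{gadget} is a graph $G$ with a
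root and $j\ge2$ other distinguished vertices, its \emph{terminals}. Let
$H_0$ be a single root vertex. The graph $H_h$ of \emph{depth} $h$ is
obtained from $G$ by identifying each terminal with the root of its own copy
of $H_{h-1}$. Its root is that of $G$, and it has at most $|V(G)|\,j^h$
vertices.

Call $G$ a \emph{$(c,d)$-gadget} if for any $d$ BFS trees of $G$ there are
two terminals whose surplus exceeds $c$ in all $d$ trees. The definition
in~\cite{CDKX} asks the same for all trees that preserve the distances from
the root to the terminals. So their gadgets are gadgets in our sense.

\begin{theorem}[Linear ``Master'' Theorem]\label{thm:master}
Let $c\ge0$ and $d\ge1$ be integers. If $G$ is a $(c,d)$-gadget and
$h>(c+1)d$, then no $d$ spanning trees $c$-span $H_h$.
\end{theorem}

\begin{proof}
Suppose that a system $\mathcal T$ of $d$ trees $c$-spans $H_h$, and put
\[
\Phi(x,u)=\sum_{T\in\mathcal T}\min\{c+1,\,s_T(x,u)\}.
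\]
We claim that each copy of $H_i$ in the construction, with root $x$, contains
a vertex $u$ with $\Phi(x,u)\ge i$. Since $\Phi\le(c+1)d$, the case $i=h$
gives a contradiction.

The claim is trivial for $i=0$. Let $i\ge1$, and let $G'$ be the top gadget
of the copy. It meets the rest of the graph only in cut vertices, and each
$T\in\mathcal T$ restricts to a spanning tree of $G'$. The vertices $y$ of
$G'$ with $s_T(x,y)=0$ form a subtree of $T$ containing $x$. Extend this
subtree to a BFS tree $T^*$ of $G'$. By hypothesis, there are terminals
$t,t'$ of $G'$ with $s_{T^*}(t,t')>c$ for every $T\in\mathcal T$.

By induction, the copies of $H_{i-1}$ at $t$ and $t'$ contain vertices $u$
and $u'$ with $\Phi(t,u)\ge i-1$ and $\Phi(t',u')\ge i-1$. Some
$T\in\mathcal T$ satisfies
\[
s_T(u,t)+s_T(t,t')+s_T(t',u')=s_T(u,u')\le c .
\]
If $s_T(x,t)=s_T(x,t')=0$, then $T$ and $T^*$ have the same $t,t'$-path,
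which is impossible. So we may assume $s_T(x,t)\ge1$. As $s_T(t,u)\le c$, the
term of $T$ in $\Phi(x,u)$ is larger than its term in $\Phi(t,u)$. No other
term is smaller, and hence $\Phi(x,u)\ge i$.
\end{proof}

\begin{corollary}
For every fixed $c\ge0$, some graphs with at most $n$ vertices that are both
outerplanar and weakly chordal need $\frac{\log n}{c+1}-O(1)$ trees for
surplus $c$.
\end{corollary}

\begin{proof}
Use the elongated house of~\cite{CDKX}. For $l=\lceil c/2\rceil$, it consists
of paths $a_0\dots a_l$ and $b_0\dots b_l$, all rungs $a_ib_i$, and a root
$r$ adjacent to $a_0$ and $b_0$. It is outerplanar and weakly chordal. Its
terminals $a_l,b_l$ have surplus $2l+1>c$ in its only BFS tree. So it is a
$(c,d)$-gadget for every $d$, and $H_{(c+1)d+1}$ has at most
$(2l+3)2^{(c+1)d+1}$ vertices.
\end{proof}

The same gadget shows that Theorem~\ref{thm:master} is optimal up to a
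constant factor, simultaneously in $c\ge2$ and $d$. The \emph{comb} of a
house consists of the path $ra_0\dots a_l$ and all rungs. It has surplus at
most $2$ on all pairs, and at most $1$ on pairs containing $r$. Let
$h=d\lfloor c/2\rfloor$, and divide the depths of $H_h$ into $d$ runs of
$\lfloor c/2\rfloor$ consecutive depths. Let the $i$th tree use combs in the
$i$th run and BFS trees elsewhere. For any pair, take the tree whose run
contains the highest house traversed by the pair. The surplus in this tree is
at most $2+2(\lfloor c/2\rfloor-1)\le c$.

\section{Lower Bounds for Chordal and Strongly Chordal Graphs}
\label{sec:lower}

The chordal gadgets of~\cite{CDKX} stop at surplus $3$. To go further, we
keep the tree paths from all vertices of a clique apart over many levels.

\begin{lemma}\label{lem:gadget}
For all $k\ge1$ and $d\ge2$ there is a chordal $(2k+1,d)$-gadget with
$2^{O(kd^{k-1}\log d)}$ vertices.
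\end{lemma}

\begin{proof}
Put $n_i=d^{k+1-i}+1$ for $2\le i\le k+1$, and $n_1=(d+1)^{n_2-1}$. We build
\emph{designated} cliques of size $n_i$ on level $i$. On level $1$ there is
one such clique, completely joined to the root.

Let $K$ be a designated clique on level $i\le k$, and let $m=n_{i+1}$.
Consider all sequences $K=A_1\supset A_2\supset\dots\supset A_m$ formed as
follows.
\begin{itemize}
\item If $i=1$, then $A_{s+1}$ is a part of a fixed partition of $A_s$ into
$d+1$ equal parts.
\item If $i\ge2$, then $A_{s+1}$ arises from $A_s$ by deleting any $d$
vertices.
\end{itemize}
In both cases $|A_m|=1$, and for $s<m$ any $d$ vertices of $A_s$ are avoided
by some choice of $A_{s+1}$. For each distinct prefix $(A_1,\dots,A_s)$, add
a vertex adjacent to $A_s$ and to the vertices of its shorter prefixes. The
$m$ vertices belonging to a full sequence form a designated clique on level
$i+1$.

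The designated cliques on level $k+1$ are edges. For each such edge $xy$, add
a vertex $w$ adjacent to $x,y$, a terminal $x'$ adjacent to $x,w$, and a
terminal $y'$ adjacent to $y,w$. (This last step follows the use of the
$3$-sun in~\cite{CDKX}.) Every vertex was attached to a clique. So the graph
is chordal, and no addition changes the level of an older vertex.

Fix $d$ BFS trees. Call a designated clique \emph{scattered} if, in each
tree, its vertices have pairwise distinct ancestors on level $1$. The clique
on level $1$ is scattered. Given a scattered clique $K$ on level $i\le k$,
choose each $A_{s+1}$ to avoid the $d$ parents of the vertex of
$(A_1,\dots,A_s)$. In every tree, the vertices of the resulting clique have
distinct parents in $K$. So this clique is scattered too. We arrive at a
scattered edge $xy$ on level $k+1$. Since $P(x')=\{x\}$ and $P(y')=\{y\}$,
the terminals $x',y'$ have distance $2(k+2)$ in all $d$ trees. Their distance
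in the graph is $2$, so their surplus is $2k+2$.

It remains to count vertices. The number $N_i$ of full sequences for a clique
on level $i$ is $n_1$ if $i=1$, and at most $n_i^{n_i}$ otherwise. There are
at most $2N_i$ prefixes, since each proper prefix has at least two
extensions. So the gadget has $O(kN_1\cdots N_k)$ vertices, and
\[
\log(N_1\cdots N_k)\le d^{k-1}\log(d+1)+\sum_{i=2}^k n_i\log n_i
=O(kd^{k-1}\log d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:tradeoff}
and~\ref{thm:constant}]
By Lemma~\ref{lem:gadget} and Theorem~\ref{thm:master}, there is an absolute
constant $A\ge1$ such that, for $k\ge1$ and $d\ge2$,
\[
Ak^2d^k\log d\le\log n\quad\Longrightarrow\quad\sigma(n,d)\ge2k+2 .
\]
For fixed $k$, the hypothesis holds with some $d=\Omega(\Lambda^{1/k})$. This
gives the lower bound in Theorem~\ref{thm:constant}.

For Theorem~\ref{thm:tradeoff}, take $d=\mu$ and
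$k=\lfloor x-1-\log(Ax^2)\rfloor$. If $k\ge1$, then
\[
Ak^2\mu^k\log\mu\le\mu^{k+1+\log(Ax^2)}\le\mu^x=\log n .
\]
Thus $\sigma(n,\mu)\ge2x-O(\log2x)$, and this inequality is trivial if $k<1$.
Also $\sigma(n,\mu)\ge1$, because $K_n$ needs at least $n/2>\log n$ trees for
surplus $0$. Together these bounds give $\sigma(n,\mu)=\Omega(x)$.
\end{proof}

\begin{theorem}
Some strongly chordal graphs with at most $n$ vertices need
$\Omega(\Lambda^{1/2})$ trees for surplus $2$.
\end{theorem}

\begin{proof}
We use a $(d+1)$-ary version of the strongly chordal gadget of~\cite{CDKX}.
Fix an alphabet with $d+1$ letters. For each word $\lambda$ of length $d$,
take vertices $b_\lambda$ and $e_\lambda$. Make all of them one clique, and
join the root to every $b_\lambda$. For each word $\alpha$ of length at most
$d$, add a vertex $a_\alpha$ adjacent to those $b_\lambda$ and $e_\lambda$
for which $\alpha$ is a prefix of $\lambda$. The terminals are the vertices
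on level $2$. Deleting the $a_\alpha$ in order of decreasing length, and then
the root, always removes a simple vertex and leaves a clique. So the graph is
strongly chordal.

Fix $d$ BFS trees, and let $\alpha_0$ be the empty word. For $i<d$, extend
$\alpha_i$ by one letter to a word $\alpha_{i+1}$ that is not a prefix of the
index of any of the $d$ parents of $a_{\alpha_i}$. In each tree,
$a_{\alpha_0},\dots,a_{\alpha_d}$ have distinct parents. So one of these
$d+1$ vertices shares its parent with $e_{\alpha_d}$ in no tree. It is
adjacent to $e_{\alpha_d}$, and this pair has surplus $3$ in every tree.

We have a $(2,d)$-gadget with $O((d+1)^d)$ vertices.
Theorem~\ref{thm:master} gives a strongly chordal graph with
$2^{O(d^2\log d)}$ vertices that no $d$ trees $2$-span.
\end{proof}

\section{Upper Bounds for Chordal Graphs}\label{sec:upper}

The gadget of Lemma~\ref{lem:gadget} loses a factor of about $d$ in clique
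size on each level. We now choose trees that force a comparable loss in every
chordal graph. After fixing terminology, we treat an arbitrary number of
trees, and then constant surplus.

\subsection{Clusters and terminology}

Let $G$ be chordal with at most $n$ vertices, and fix a root $r$. Order the
vertices by a lexicographic breadth-first search from $r$. In this order the
levels are nondecreasing, and the earlier neighbors of each vertex form a
clique~\cite{RTL}. For $v\ne r$, let $v^-$ be the last of the earlier
neighbors of $v$. The edges $vv^-$ form a tree $S$ rooted at $r$. The words
\emph{above} and \emph{below} always refer to $S$. Every earlier neighbor of
$v$ other than $v^-$ is an earlier neighbor of $v^-$. By induction, all
earlier neighbors of $v$ lie above $v$.

A \emph{cluster} is a maximal subtree $C$ of $S$ contained in one level
$\ell(C)$; compare the layering partition of~\cite{BCD}. Contracting the
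clusters gives a rooted tree of clusters. If $z$ is the top vertex of $C$,
let $D(C)$ consist of $z$ and all vertices below it. For $z\ne r$, put
$K(C)=P(z)$. The \emph{access path} of $C$ is the $S$-path from the top of
the parent cluster to $z^-$. The previous paragraph gives the following.
\begin{itemize}
\item The set $K(C)$ lies on the access path of $C$. We order it along this
path.
\item If $v,v^-\in C$, then $P(v)\subseteq P(v^-)$. So the sets $P(v)$ are
nonempty subsets of $K(C)$ that shrink along each downward path in $C$.
\item In every BFS tree, the path from a vertex of $D(C)$ to $r$ visits only
vertices above it, and passes through $C$ and $K(C)$.
\end{itemize}
A subset of $K(C)$ is \emph{alive} at $v\in C$ if it meets $P(v)$. Once it
dies on a downward path in $C$, it stays dead.

\begin{fact}\label{fact:pair}
For any $u,v$ there is a cluster $C$ such that some shortest $u,v$-path lies
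in $D(C)$ and meets $C$. If all of $D(C)$ has a single ancestor on level $j$
in a BFS tree $T$, then $s_T(u,v)\le2(\ell(C)-j)$.
\end{fact}

\begin{proof}
Let $y$ be the earliest vertex of a shortest $u,v$-path, and let $C$ be its
cluster. An edge leaving the subtree of $S$ rooted at $y$ ends at a vertex
earlier than $y$. So the path stays in this subtree. It has length at least
$\ell(u)+\ell(v)-2\ell(C)$, while $\dist_T(u,v)\le\ell(u)+\ell(v)-2j$.
\end{proof}

The second statement applies to every BFS tree with $j=0$. Below, parents
that we do not specify are chosen arbitrarily in $P(v)$.

\subsection{An arbitrary number of trees}

Fix a \emph{base level} $j\ge0$. We choose parents in BFS trees
$T_1,\dots,T_d$ on the levels $j+1,j+2,\dots$, working downward in each
cluster. The \emph{$t$-color} of a vertex is its $T_t$-ancestor on level $j$.
Let $m_t(C)$ be the number of $t$-colors on $K(C)$. Our goal is to reach
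$m_t(C)=1$ for some $t$.

We always obey the following rule at a vertex $v\in C$. If $v^-\in C$ and
$P(v)$ contains a vertex with the $t$-color of $v^-$, then $T_t$ takes such a
vertex as the parent of $v$. Otherwise $T_t$ makes a \emph{fresh choice}.
Thus a color is abandoned only when it dies, and it never returns. It follows
that the $t$-color classes of each $K(C)$ are intervals, and that
\[
m_t(C')\le m_t(C)\qquad\text{for every child cluster $C'$ of $C$.}
\]
The next two lemmas give two ways of making the fresh choices in $C$. The
first uses the moving knife procedure from fair division~\cite{DS}.

\begin{lemma}\label{lem:knife}
Any $\nu$ of the trees can make their fresh choices in $C$ so that, for each
child $C'$, one of them satisfies $m_t(C')\le\lceil m_t(C)/\nu\rceil$.
\end{lemma}

\begin{proof}
Put $a_t=\lceil m_t(C)/\nu\rceil$. We distribute $K(C)$ from left to right in
$\nu$ steps. In each step, every tree $T_t$ not yet served marks the end of
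its $a_t$th remaining color class, or the end of $K(C)$ if fewer classes
remain. A tree with the rightmost mark receives the interval $I_t$ of
remaining vertices up to its mark. Each step removes at least $a_t$ classes,
or all classes, of every waiting tree $T_t$. So the $\nu$ intervals cover
$K(C)$, and $I_t$ has at most $a_t$ $t$-colors.

Let $T_t$ make its fresh choices in $I_t$ as long as $I_t$ is alive. At the
end of the access path of $C'$ some $I_t$ is alive. This tree uses at most
$a_t$ colors on the path.
\end{proof}

Lemma~\ref{lem:knife} guarantees progress for only one tree. For large $d$ we
can make almost all trees progress at once. Put
\[
\eta=1/\log d,\qquad\gamma=\eta^4d/72,
\]
and let $d_0$ be a constant such that $\eta\le1/6$ and $\gamma\ge2$ for all
$d\ge d_0$.

\begin{lemma}\label{lem:many}
Let $d\ge d_0$. The fresh choices in $C$ can be made so that, for each child
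$C'$, all but at most $2\eta d$ trees satisfy
$m_t(C')\le\max\{\eta d,\ m_t(C)/\gamma\}$.
\end{lemma}

\begin{proof}
Write $m_t=m_t(C)$ and $q=\lfloor\eta^2d/6\rfloor$, so that
$\eta^2d/12\le q\le d$. Let $T_t$ put weight $1/m_t$ on each gap between
consecutive vertices of $K(C)$ at which the $t$-color changes. The total
weight is less than $d$. Scan the gaps, and cut at a gap whenever the weight
accumulated since the last cut, including this gap, exceeds $d/q^2$. This
divides $K(C)$ into at most $q^2$ intervals, each of interior weight at most
$d/q^2$.

Call such an interval \emph{light} for $T_t$ if $T_t$ contributes at most
$1/(\eta q^2)$ to its interior weight. It then has at most
$1+m_t/(\eta q^2)$ $t$-colors. Every interval is light for all but at most
$\eta d$ trees.

Along a downward path in $C$, each tree holds one interval until that
interval dies, and makes its fresh choices there. At the top of $C$, and
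whenever their intervals have died, the trees pick new intervals one after
another. If possible, a tree picks an alive interval that is light for it and
is currently held by fewer than $d/q$ trees. We call such a pick
\emph{ordinary}. Failing that, it picks any alive interval that is light for
it. If there is none, it picks any alive interval.

Consider the access path of $C'$, and fix an interval $I$ alive at its end. A
tree for which $I$ is light picks only light intervals on this path. Each
interval receives at most $\lceil d/q\rceil\le2d/q$ ordinary picks, so there
are at most $2qd$ in total. Hence all but at most $\eta d$ trees make at most
$2q/\eta$ ordinary picks. When a tree first makes a pick that is not
ordinary, each alive interval light for it is held by at least $d/q$ trees.
There are at most $q$ such intervals.

Therefore all but at most $2\eta d$ trees use at most
$2q/\eta+q\le3q/\eta$ intervals, all of them light. For these trees,
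\[
m_t(C')\le\frac{3q}{\eta}\Bigl(1+\frac{m_t}{\eta q^2}\Bigr)
\le\frac{\eta d}2+\frac{36\,m_t}{\eta^4d}
\le\max\{\eta d,\ m_t/\gamma\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:window}
Let $L=1+\log n$, and put
\[
w=1+2\lceil\log L\rceil\ \text{ if }d=2,\qquad
w=3+\Bigl\lfloor\frac{\log L}{(1-3\eta)\log\gamma}\Bigr\rfloor
\ \text{ if }d\ge d_0 .
\]
The parents on levels $j+1,\dots,j+w$ can be chosen so that, for every
cluster $C$ with $\ell(C)>j+w$, all of $D(C)$ has a single ancestor on level
$j$ in some $T_t$.
\end{lemma}

\begin{proof}
It suffices to obtain $\min_tm_t(C)=1$ for every cluster on level $j+w+1$.

Partition $S$ into heavy paths~\cite{ST}, by joining each vertex to a child
with the largest subtree. A downward path meets at most $L$ heavy paths. For
a fresh choice at a vertex $v$ of a cluster $C$ on level $j+1$, take a vertex
of $P(v')$, where $v'$ is the lowest vertex of $C$ on the heavy path through
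$v$. This color stays alive down to $v'$. So there is at most one fresh
choice per heavy path, and $m_t\le L$ for all trees and all clusters on level
$j+2$.

If $d=2$, apply Lemma~\ref{lem:knife} with $\nu=2$ on the remaining levels.
Along a chain of clusters, $\lceil\log m_1\rceil+\lceil\log m_2\rceil$
decreases on every level until some $m_t$ equals $1$. This takes at most
$2\lceil\log L\rceil$ levels.

If $d\ge d_0$, call $C$ \emph{ready} if at least $\eta d$ trees have
$m_t(C)\le\eta d$. In a ready cluster, apply Lemma~\ref{lem:knife} to these
trees. Each child then has some $m_t=1$. In any other cluster, apply
Lemma~\ref{lem:many}. For a child that is not ready, at least $(1-3\eta)d$
trees gain a factor $\gamma$. So $\sum_t\log m_t$ drops by at least
$(1-3\eta)d\log\gamma$. This sum is nonnegative, and it is at most $d\log L$
on level $j+2$. It can therefore drop in this way at most $w-3$ times.
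Children of ready clusters are ready, so every cluster on level $j+w$ is
ready.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tradeoff}]
We use $g$ groups of $d$ trees. Take $g=\lfloor\log\mu\rfloor$ and
$d=\lfloor\mu/g\rfloor$ if this gives $d\ge d_0$. Otherwise $\mu$ is bounded,
and we take $g=1$ and $d=2$. Let $w$ be as in Lemma~\ref{lem:window}, and let
$a=\lceil w/g\rceil$. Group $i$, for $0\le i<g$, applies the lemma with each
of the base levels $ia,\ ia+w,\ ia+2w,\dots$. Within a group, these
applications concern disjoint sets of levels. Over all groups, the base
levels start at $0$ and have gaps of at most $a$.

Given $u,v$, take $C$ from Fact~\ref{fact:pair}. If $\ell(C)\le w$, every BFS
tree has surplus at most $2w$ on this pair. Otherwise some base level $j$
satisfies $w<\ell(C)-j\le w+a$, and a tree of its group has surplus at most
$2(w+a)$. Hence
\[
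\sigma(n,\mu)\le2w(1+1/g)+2 .
\]
For bounded $\mu$ this is $O(\log\log n)=O(x)$. In the other case
$(1-3\eta)\log\gamma=\log\mu-O(\log\log\mu)$, which gives the stated bound.
\end{proof}

\subsection{Constant surplus}

For Theorem~\ref{thm:constant} we cannot afford to waste a level. We
therefore allow a clique $K(C)$ to remain divided into several classes, and
we repair the division by rebuilding one tree per class inside $D(C)$. A
counting argument shows that few trees are rebuilt along any chain of
clusters.

Fix $k\ge1$. For a prime $q>2k$, let $b_1$ be the largest power of two not
exceeding $q^2/(4k)$, and let $b_s=b_1/2^{s-1}$. Choose the least such prime
for which $b_k\ge2$ and
\begin{equation}\label{eq:q}
\frac{\log n}{b_2\cdots b_k\,\log q}\le\frac{b_k}2 .
\end{equation}
The product is empty if $k=1$. Since each $b_s$ is $\Theta(q^2)$, Bertrand's
postulate gives $q^2=O(\Lambda^{1/k})$.

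We use $k$ groups, each with $2q^2$ BFS trees $T_t$ and $2q^2$ modified trees
$T'_t$. Group $\rho\in\{1,\dots,k\}$ assigns the \emph{stages}
$1,\dots,k,1,\dots,k,\dots$ to the levels $\rho,\rho+1,\dots$. We describe
one group, working down the tree of clusters. Some indices $t$ will be
\emph{retired} at clusters of stage $1$. An index is \emph{available} at $C$
if it is retired neither at $C$ nor at a cluster above $C$.

Each cluster of stage $s$ will be partitioned into subtrees called
\emph{regions}. For a child $C'$, the nonempty intersections of $K(C')$ with
these regions are the \emph{classes} of $K(C')$, and $M(C')$ is their number.
An index $t$ is \emph{good} for a class if it is available at the parent of
$C'$ and the class has a single $T_t$-ancestor $s$ levels up. We maintain the
following property.
\begin{quote}
$(*)$ Any $b_s$ or fewer classes of $K(C')$ can be assigned distinct good
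indices.
\end{quote}

\paragraph{Stage 1.}
Let $C$ have stage $1$. If its parent has stage $k$ and $M(C)\ge2$, first
assign distinct good indices to all classes of $K(C)$, and retire these
indices at $C$. In every case, identify $q^2$ available indices with the
points of $\mathbb F_q^2$. We check below that both steps are possible.

Let $W(v)$ be the size of the subtree of $S$ rooted at $v$. The regions are
formed from the top of $C$ downward. The region with top vertex $y$ consists
of the vertices $v\in C$ at or below $y$ with $W(v)>W(y)/(q+1)$. It has at
most $q$ leaves. Choose a list $(p_\beta)_{\beta\in\mathbb F_q}$ that
contains a vertex of $P(v)$ for each leaf $v$.

From the top of one region to the top of the next, $W$ drops by a factor of
at least $q+1$. So every child $C'$ satisfies
\begin{equation}\label{eq:first}
M(C')-1\le\frac{\log(|D(C)|/|D(C')|)}{\log q}.
\end{equation}
For the same reason, and by~\eqref{eq:q}, a region has fewer than $q^{2k}$
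regions of $C$ above it.

We distribute the trees by means of the polynomial design of~\cite{NW}. List
the $q^{2k}$ polynomials over $\mathbb F_q$ of degree at most $2k$ with zero
constant term as $f_0,f_1,\dots$. In a region with $i$ regions of $C$ above
it, the tree indexed by $(\xi,\zeta)$ uses the parent $p_{\zeta-f_i(\xi)}$
whenever possible. The part of an access path inside this region extends to a
leaf of the region. So for some $\beta$ this part has the common parent
$p_\beta$ in all $q$ trees on the curve $\zeta=f_i(\xi)+\beta$.

Curves belonging to different regions on one access path share at most $2k$
points. By the Cauchy--Schwarz inequality, the union of $a\le b_1$ of these
curves has size at least
\[
\frac{(aq)^2}{aq+2ka(a-1)}=\frac{aq^2}{q+2k(a-1)}\ge a .
\]
Hall's theorem now gives $(*)$.

\paragraph{Stage $s\ge2$.}
Let $C$ have stage $s$. By $(*)$, any $2b_s=b_{s-1}$ or fewer classes of
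$K(C)$ can be assigned distinct good indices. The regions are again formed
from the top downward. Let $y$ be the top vertex of a new region.
\begin{itemize}
\item If at most $2b_s$ classes are alive at $y$, select all of them. The
region is \emph{final}, and consists of all vertices of $C$ at or below $y$.
\item Otherwise select $2b_s$ classes alive at $y$. The region consists of
the vertices of $C$ at or below $y$ at which at least $b_s$ selected classes
are alive.
\end{itemize}
Assign distinct good indices to the selected classes. Throughout the region,
each of these trees takes parents from its class while the class is alive.

Consider the part of an access path inside a region. It has a single ancestor
$s$ levels up in every tree whose class is alive at the end of this part.
There are at least $b_s$ such trees if the region is not final, and at least
one if it is. An access path meets at most one final region. Serving its
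class first and the other classes greedily proves $(*)$.

Between the tops of two consecutive regions on an access path, more than
$b_s$ classes of $K(C)$ die. At least one class survives to the end of the
path. Hence every child $C'$ satisfies
\begin{equation}\label{eq:later}
M(C')-1\le(M(C)-1)/b_s .
\end{equation}

\paragraph{The supply of indices.}
Follow a chain of clusters from the root to the cluster being processed. Sum
over those clusters $C$ of the chain whose parent has stage $k$. For each of
them, apply~\eqref{eq:first} and~\eqref{eq:later} to the $k$ preceding
clusters. The logarithms in~\eqref{eq:first} add up to at most $\log n$. So
by~\eqref{eq:q},
\[
\sum_C\bigl(M(C)-1\bigr)\le\frac{\log n}{b_2\cdots b_k\,\log q}
\le\frac{b_k}2 .
\]
In particular $M(C)\le b_k$, and $(*)$ provides the indices to be retired at
$C$. Since $M\le2(M-1)$ for $M\ge2$, at most $b_k\le q^2$ indices are retired
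along the chain. Thus at least $q^2$ remain available, and the construction
can always proceed.

\paragraph{The modified trees.}
The tree $T'_t$ is obtained from $T_t$ as follows. Whenever $t$ is retired at
$C$ for a class $E\subseteq K(C)$, replace the parents of the vertices of
$D(C)$ by their parents in a shortest path forest of $G[D(C)\cup E]$ with
root set $E$. This forest exists because $D(C)$ is connected and has a
neighbor in $E$.

An index is retired at most once on each chain. So the modified sets $D(C)$
are disjoint, and none of them contains a vertex of any of the sets $E$ or an
ancestor of such a vertex. Consequently $T'_t$ is a spanning tree, and each
such $E$ has diameter at most $2k$ in $T'_t$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:constant}]
We have built $4kq^2=O(\Lambda^{1/k})$ trees. Given $u,v$, take the cluster
$C$ and the shortest path from Fact~\ref{fact:pair}, and let $y\in C$ lie on
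this path. If $\ell(C)\le k$, every BFS tree has surplus at most $2k$ on this
pair. Otherwise, consider the group in which the parent of $C$ has stage $k$.

If $M(C)=1$, then $D(C)$ has a single ancestor on level $\ell(C)-k-1$ in some
$T_t$. By Fact~\ref{fact:pair}, the surplus in this tree is at most $2k+2$.

If $M(C)\ge2$, take a class $E$ alive at $y$, and let $t$ be the index
retired for $E$. The shortest path lies in $D(C)$. So in $T'_t$ the vertices
$u$ and $v$ reach $E$ in at most $\dist_G(u,y)+1$ and $\dist_G(y,v)+1$ steps,
respectively. Since $E$ has diameter at most $2k$ in this tree, the surplus
is again at most $2k+2$.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:tradeoff} determines the optimal surplus in chordal graphs
up to a constant factor for every number of trees from $2$ to $\log n$.
Several finer questions remain open.
\begin{itemize}
\item For chordal graphs and surplus $2k$ or $2k+1$ with $k\ge2$, where
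between $1/k$ and $1/(k-1)$ does the exponent of $\log n$ lie?
\item For chordal graphs and surplus $2$ or $3$, do $o(\log n)$ trees
suffice? For surplus $1$, do $O(\sqrt n)$ trees suffice?
\item For strongly chordal graphs and surplus $2$, where between
$\Lambda^{1/2}$ and $\log n$ is the truth?
\item Is $\sigma(n,\mu)=(2+o(1))\log\log n/\log\mu$ also for fixed $\mu$, and
in particular for two trees?
\end{itemize}

\end{document}
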